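\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Ag}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Lone}{\mathcal{L}_1(\Sigma)}
\newcommand{\Lminus}{\mathcal{L}_1^-(\Sigma)}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\mathsf{#1}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\EXP}{\textup{\textsc{ExpTime}}}
\newcommand{\NEXP}{\textup{\textsc{NExpTime}}}
\newcommand{\EEXP}{\textup{\textsc{2ExpTime}}}

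\begin{document}

\title{Logics for Epistemic Actions:\\ Complexity, Small Models, Expressivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baltag, Moss and Solecki proved that for every action signature $\Sigma$, the logic $\Lone$ of epistemic actions and common knowledge is decidable and has the finite model property. We give the optimal form of both statements, for every $\Sigma$. Satisfiability is complete for \EXP, \NEXP\ or \EEXP, and sentences of length $N$ need models of size $2^{\Theta(N)}$ or $2^{2^{\Theta(N)}}$. A small graph computed from $\Sigma$ tells the cases apart. We prove a second trichotomy, again for all signatures, for the language without nondeterministic choice. We also classify the S5 signatures over S5 models with at least two agents. Finally, we show that every sentence of PDL is equivalent to a sentence of some $\Lone$, which answers a question of the same authors.
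\end{abstract}

\tableofcontents

\section{Introduction}

Dynamic epistemic logic describes how the information of a group of agents changes when something is announced to some or all of them. In the framework of Baltag and Moss~\cite{bm}, a kind of action is given by a finite Kripke frame $\Sigma$, its \emph{action signature}. Each signature has its own language $\Lone$, with operators for knowledge, for common knowledge, and for actions combined by composition and choice. The main theorem of Baltag, Moss and Solecki~\cite{bms} says that each of these logics has a complete proof system and is decidable. Its proof builds a finite model of every consistent sentence. The authors remark that their arguments do not estimate the complexity well.

This paper determines the complexity, and the size of the finite models, for every signature. Exactly three complexity classes occur. The same three occur when choice is removed from the language, but the dividing lines move, and they then separate the familiar kinds of announcement. Figure~\ref{fig-results} shows some special cases.

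\begin{figure}[ht]
\centering
\fbox{\small
\begin{tabular}{l|c|c|c}
announcements & with choice & no choice & no choice, S5 models\\ \hline
public & \EEXP & \EXP & \EXP\\
private, to arbitrary groups & \EEXP & \EXP & (not S5)\\
semi-private, to one fixed agent & \EEXP & \EEXP & \NEXP\\
semi-private, to either of two agents & \EEXP & \EEXP & \EEXP
\end{tabular}}
\caption{With at least two agents, satisfiability is complete for the classes shown.\label{fig-results}}
\end{figure}

\paragraph{Contents of this paper}
Section~\ref{sec-def} contains the definitions, and Section~\ref{sec-tools} the tools for upper bounds. The main result is Theorem~\ref{thm-main} in Section~\ref{sec-main}, which classifies the logics $\Lone$. Section~\ref{sec-nochoice}, the most technical, classifies their fragments without choice (Theorem~\ref{thm-nochoice}). Section~\ref{sec-s5} treats S5 models. There the complexity without choice depends on whether zero, one, or several agents can receive information that is not public (Theorem~\ref{thm-s5}). Section~\ref{sec-expr}, on expressive power, needs only Section~\ref{sec-lang}.

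\paragraph{Comparison with earlier work}
The closest result is due to Charrier and Schwarzentruber~\cite{cs}. They proved that satisfiability with common knowledge is \EEXP-complete when arbitrary action models may appear in the input. So our \EEXP\ upper bound is in substance theirs; the new point is to find exactly which fixed signatures attain it, and what happens for the others. At the other end, Lutz~\cite{lutz} proved that public announcement logic with common knowledge, and without choice, is \EXP-complete. Without common knowledge, Aucher and Schwarzentruber~\cite{as} proved \NEXP-completeness for arbitrary action models, and noted that their result depends on choice. De Haan and van de Pol~\cite{hp} studied model checking under restrictions like those of Section~\ref{sec-s5}. The idea of using a sequence of updates to choose a string of bits appears in both~\cite{as} and~\cite{hp}.

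Translations into PDL are given in~\cite{bms} and by van Benthem, van Eijck and Kooi~\cite{bek}. The introduction of~\cite{bms} leaves open whether PDL (called E-PDL there) is strictly stronger than the logics of that paper. Theorem~\ref{thm-pdl} shows that it is not stronger than these logics taken together. Kuijer~\cite{kuijer} proved a collapse of the same kind for arrow updates.

\section{Definitions}\label{sec-def}

\subsection{The languages $\Lone$}\label{sec-lang}

Fix a finite nonempty set $\Ag$ of agents and a countably infinite set of atoms. A \emph{model} $\bS$ is a set of states with a valuation and a relation $\to_A$ for each agent $A$. An \emph{action signature} is a finite nonempty set $\Sigma$ of \emph{types} with a relation $\to_A$ for each agent. Either structure is \emph{S5} if all its relations are equivalence relations. We write $R_A(\sigma)$ for the set of $A$-successors of $\sigma$, and put $\Sigma_A=\{\sigma:R_A(\sigma)\neq\emptyset\}$. The signature is never part of the input, and all constants may depend on $\Sigma$ and $\Ag$.

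The sentences and programs of $\Lone$ are
\[
\varphi::=\top\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\Diamond_A\varphi\mid\Diamond^*_\CC\varphi\mid\pair{\pi}\varphi,
\qquad
\pi::=\nm{skip}\mid\nm{crash}\mid\sigma\vec\psi\mid\pi\sqcup\pi\mid\pi;\pi .
\]
Here $\CC\subseteq\Ag$, and $\vec\psi$ lists a sentence $\psi_\tau$ for each type $\tau$. The program $\alpha=\sigma\vec\psi$ is a \emph{basic action} of type $\sigma$, and $\pre\alpha=\psi_\sigma$. Let $\Lminus$ be the fragment without the choice operator $\sqcup$. The operators $\Box_A$, $\Box^*_\CC$, $[\pi]$ are the duals, and we omit $\CC$ when it is $\Ag$. In the length of a sentence, an atom counts as one symbol.

The sentence $\Diamond^*_\CC\theta$ says that some path, possibly empty, with labels in $\CC$ leads to $\theta$. The \emph{update} of $\bS$ by $\vec\psi$ has the states $(s,\tau)$ with $s\models\psi_\tau$. Such a state has the atoms of $s$, and $(s,\tau)\to_A(s',\tau')$ iff $s\to_As'$ and $\tau\to_A\tau'$. We have $s\models\pair{\sigma\vec\psi}\theta$ iff $(s,\sigma)$ belongs to the update and satisfies $\theta$ there. The other programs obey
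\begin{equation}\label{eq-programs}
\pair{\nm{skip}}\theta\equiv\theta,\quad
\pair{\nm{crash}}\theta\equiv\neg\top,\quad
\pair{\pi\sqcup\pi'}\theta\equiv\pair{\pi}\theta\vee\pair{\pi'}\theta,\quad
\pair{\pi;\pi'}\theta\equiv\pair{\pi}\pair{\pi'}\theta .
\end{equation}
This agrees with the semantics of~\cite{bms}. All sentences are invariant under bisimulation.

\paragraph{Examples}
The signature of \emph{public announcements} has one type, with a loop for every agent. That of \emph{private announcements} has a type $o$ with a loop for every agent, and a type $\sigma_\BB$ for each $\BB\subseteq\Ag$. Here $\sigma_\BB\to_A\sigma_\BB$ for $A\in\BB$, and $\sigma_\BB\to_Ao$ for $A\notin\BB$. That of \emph{semi-private announcements to $A$} has two types; $\to_A$ is the identity and the other relations are universal. Signatures are combined by disjoint union.

\subsection{Histories, views and queries}

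Fix a sentence $\varphi$ of length $N$. We regard different occurrences of basic actions in $\varphi$ as different actions. A \emph{variant} of an occurrence $\sigma\vec\psi$ is an action $\tau\vec\psi$, and $\sigma$ is its \emph{initial type}. A \emph{history} is a finite sequence $h=\alpha_1\cdots\alpha_n$ of variants. We write $h_i$ for its prefix of length $i$, and $\pair{h}$ for $\pair{\alpha_1}\cdots\pair{\alpha_n}$. The states of iterated updates are written $(s,h)$ and called \emph{copies} of $s$. Thus $(s,h)$ exists iff $s\models\pair{h}\top$.

Let $R_A(\tau\vec\psi)=\{\tau'\vec\psi:\tau\to_A\tau'\}$, and let
\[
R_A(h)=R_A(\alpha_1)\times\dots\times R_A(\alpha_n),\qquad R_A(\epsilon)=\{\epsilon\}.
\]
The \emph{view} of $h$ is the tuple $v(h)=(R_A(h))_{A\in\Ag}$. If $v=v(h)$, then $v(h\alpha)$ depends only on $v$ and $\alpha$, and we write it $v\alpha$.

\begin{definition}
The \emph{closure} $\Cl$ is the least set of pairs which contains $(\epsilon,\varphi)$, and which with a pair $(h,\theta)$ also contains
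\begin{enumerate}
\item $(h,\theta')$ for the immediate subsentences $\theta'$, if the main operator of $\theta$ is $\neg$, $\wedge$, $\Diamond_A$ or $\Diamond^*_\CC$;
\item $(h,\theta')$ for each disjunct $\theta'$ on the right of an equivalence in (\ref{eq-programs}), if $\theta$ is its left side;
\item $(h\alpha,\theta')$ and all $(h,\psi_\tau)$, if $\theta=\pair{\alpha}\theta'$ and $\alpha=\sigma\vec\psi$;
\item $(g,\theta)$ for all agents $A$ and all $g\in R_A(h)$.
\end{enumerate}
\end{definition}

As for the Fischer--Ladner closure, $O(N)$ sentences appear in $\Cl$. A history in $\Cl$ uses occurrences in their left-to-right order, so $|\Cl|=2^{O(N)}$. The \emph{weight} of $(h,\theta)$ is its number of symbols, where $\pair{\ }$ counts as one and a semicolon as two. Clauses 1--3 lower the weight, and clause 4 preserves it. If $(h,\theta)\in\Cl$ and $g\alpha$ is a prefix of $h$, then $(g,\pre\alpha)$ belongs to $\Cl$ and has lower weight.

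A \emph{query} is a pair $(X,\theta)$ with $X=R_A(h)\neq\emptyset$ for some $A$ and some $(h,\theta)\in\Cl$. A state $t$ \emph{answers} it if $t\models\pair{g}\theta$ for some $g\in X$. So $(s,h)\models\Diamond_A\theta$ iff some $A$-successor of $s$ answers $(R_A(h),\theta)$.

\subsection{Results used from the literature}

\begin{description}
\item[(F1)] Satisfiability of sentences without programs is \EXP-hard. With at least two agents, this also holds on S5 models~\cite{hm}.
\item[(F2)] Let APDL be PDL with programs given by nondeterministic finite automata over agents and tests. Its satisfiability problem is in \EXP~\cite{hs}.
\item[(F3)] Alternating exponential space equals \EEXP~\cite{cks}. Tiling a $2^n\times2^n$ square, given $n$ in unary, the tiles and a corner tile, is \NEXP-complete~\cite{boas}.
\end{description}

We use two routine extensions of (F2). First, a repeated subsentence need only be counted once: name it by a new atom, and assert the definition under $\Box^*$. Second, (F2) holds on S5 models. To see this, assert $\psi\to\Diamond_A\psi$, $\Diamond_A\psi\to\Box_A\Diamond_A\psi$ and $\Diamond_A\Diamond_A\psi\to\Diamond_A\psi$ under $\Box^*$, for all $\psi$ in the Fischer--Ladner closure. In a rooted model of these, passing to the generated equivalence relations preserves truth on the closure.

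\section{Translations and small models}\label{sec-tools}

\subsection{Translation into APDL}

Automata were used to translate epistemic actions by Kooi and van Benthem~\cite{kb}. We take views as their states.

\begin{lemma}\label{lem-trans}
Suppose that the histories in $\Cl$ have $V$ views. Then an APDL sentence equivalent to $\varphi$, with shared subsentences, can be computed in time polynomial in $N+V$.
\end{lemma}

\begin{proof}
We define sentences $\tr(v,\theta)$ and $\ex(X,v)$ with these properties:
\begin{itemize}
\item if $(h,\theta)\in\Cl$ and $(s,h)$ exists, then $(s,h)\models\theta$ iff $s\models\tr(v(h),\theta)$;
\item $s\models\ex(X,v)$ iff $(s,g)$ exists for some $g\in X$ with view $v$.
\end{itemize}
Here $X$ is an initial part of a product $R_A(h)$, and $v$ is the view of a member of $X$. The map $\tr(v,\cdot)$ fixes atoms and respects the boolean operations and (\ref{eq-programs}). Put $\ex(\{\epsilon\},v(\epsilon))=\top$, and
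\begin{align*}
\ex(X\times Y,v')&=\bigvee\{\ex(X,v)\wedge\tr(v,\pre\alpha):\alpha\in Y,\ v\alpha=v'\},\\
\tr(v,\pair{\alpha}\theta)&=\tr(v,\pre\alpha)\wedge\tr(v\alpha,\theta),\\
\tr(v,\Diamond_A\theta)&=\Diamond_A\textstyle\bigvee_{v'}\bigl(\ex(v_A,v')\wedge\tr(v',\theta)\bigr).
\end{align*}
Finally, $\tr(v,\Diamond^*_\CC\theta)$ is $\pair{\mathfrak A}\top$, where the automaton $\mathfrak A$ starts at $v$. It goes from $v'$ to $v''$ by reading some $A\in\CC$ and then testing $\ex(v'_A,v'')$, and it may accept at $v'$ after testing $\tr(v',\theta)$.

Both properties follow by induction on the weight. The views of the members of a product can be listed one coordinate at a time, and there are polynomially many definitions. The translation is $\tr(v(\epsilon),\varphi)$.
\end{proof}

Since $V=2^{O(N)}$, satisfiability is always in \EEXP, also on S5 models. Moreover, APDL sentences can be evaluated on finite models in polynomial time. So a bound $2^{N^{O(1)}}$ on the size of models puts satisfiability in \NEXP.

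\subsection{Selecting witnesses}

Suppose $t\models\pair{g}\theta$. The \emph{rank} of $t$ for $(g,\theta)$ is $0$ unless $\theta=\Diamond^*_\CC\theta'$. In that case it is the length of a shortest witnessing path from $(t,g)$.

\begin{lemma}\label{lem-select}
Let the states of $\bT$ be among those of $\bS$, with the same atoms. Assume the following for all $s$ in $\bT$ and all $A$, where truth and rank are computed in $\bS$.
\begin{enumerate}
\item[(a)] If an $A$-successor of $s$ in $\bT$ answers a query $(R_A(h),\theta)$, so does an $A$-successor of $s$ in $\bS$.
\item[(b)] If an $A$-successor of $s$ in $\bS$ satisfies $\pair{g}\theta$, where $(g,\theta)\in\Cl$, so does an $A$-successor of $s$ in $\bT$ of no greater rank.
\end{enumerate}
Then each state of $\bT$ satisfies the same sentences $\pair{h}\theta$, for $(h,\theta)\in\Cl$, in both models.
\end{lemma}

\begin{proof}
By induction on the weight. The induction hypothesis shows that the relevant copies of a state exist over $\bT$ iff they exist over $\bS$. The steps for atoms, connectives and programs are then immediate, and (a) and (b) give the step for $\Diamond_A$. Let $\theta=\Diamond^*_\CC\theta'$. Given a witnessing path over $\bT$, apply (a) backwards along it to see that each of its states satisfies $\theta$ over $\bS$. For the converse, use (b) and induction on the rank.
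\end{proof}

\begin{corollary}\label{cor-small}
A satisfiable $\varphi$ has a model of out-degree $2^{O(N)}$, and a model of size $2^{2^{O(N)}}$.
\end{corollary}

\begin{proof}
For the first claim, keep for each $s$, $A$ and $(g,\theta)$ only one arrow, to a witness of least rank. For the second, call states \emph{alike} if they agree on $\pair{g}\theta$ for all $(g,\theta)\in\Cl$. In each class, select a state of least rank for each pair true in the class. For selected $s$ and $t$, put $s\to_At$ if $t$ is alike to an $A$-successor of $s$. Lemma~\ref{lem-select} applies in both cases.
\end{proof}

\subsection{Folding a tree}

\paragraph{The ideas}
In a tree model, the $A$-children of a state may answer any of doubly exponentially many sets of queries. Sometimes only polynomially many bits about this set matter higher up. Then the children can be replaced by those of one of exponentially many representatives. If such places occur at bounded intervals on every branch, the tree folds into a model of exponential size. We must also keep $\Diamond^*$-sentences from being postponed forever, and for this we use breakpoints in the manner of Miyano and Hayashi~\cite{mh}.

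\medskip
Take a new atom $b$. Let $\Diamond^\dagger_\CC\theta$ mean that some $\CC$-path leads to $\theta$ with $b$ false at all its states except possibly the last. Whenever we use the notions of this subsection, we add $(h,\Diamond^\dagger_\CC\theta)$ to $\Cl$ for each $(h,\Diamond^*_\CC\theta)\in\Cl$, along with the resulting queries.

A \emph{description} $D$ consists of a valuation of $b$ and the atoms of $\varphi$, and a set $D_A$ of queries for each agent. It determines truth values $D(v,\theta)$, for views $v$. The clauses for atoms, connectives and (\ref{eq-programs}) are the obvious ones, and
\begin{align*}
D(v,\pair{\alpha}\theta)&\iff D(v,\pre\alpha)\text{ and }D(v\alpha,\theta),\\
D(v,\Diamond_A\theta)&\iff(v_A,\theta)\in D_A,\\
D(v,\Diamond^*_\CC\theta)&\iff D(v,\theta)\text{, or }(v_A,\Diamond^*_\CC\theta)\in D_A\text{ for some }A\in\CC,\\
D(v,\Diamond^\dagger_\CC\theta)&\iff D(v,\theta)\text{, or $b$ is false and }(v_A,\Diamond^\dagger_\CC\theta)\in D_A\text{ for some }A\in\CC .
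\end{align*}
We write $D(h,\theta)$ for $D(v(h),\theta)$. We say that $D$ \emph{answers} $(X,\theta)$ if there is a \emph{witness} $g=\alpha_1\cdots\alpha_n\in X$ for which all of the following values are true:
\begin{equation}\label{eq-answer}
D(g_0,\pre\alpha_1),\ \dots,\ D(g_{n-1},\pre\alpha_n),\ D(g,\theta).
\end{equation}
The description $D^t$ of a state $t$ consists of its valuation and, for each $A$, the queries answered by its $A$-successors. It gives the correct truth values at all copies of $t$, and so it answers the same queries as $t$. For $K\subseteq\Ag$, let $D[K{:=}D']$ be $D$ with $D_A$ replaced by $D'_A$ for all $A\in K$.

\begin{definition}
A \emph{cutting scheme} of depth $d$ assigns a set $H(w)$ of histories to each word $w\in\Ag^*$. For nonempty $w$, it also assigns a set $K(w)\subseteq\Ag$, and a \emph{color} to each pair $(w,D)$. We require:
\begin{description}
\item[(C1)] $H(w)$ contains $\epsilon$ and is closed under prefixes and under appending actions of $\varphi$ with their initial types. If $h\in H(w)$, then $R_A(h)\subseteq H(wA)$.
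\item[(C2)] For all $w\neq\epsilon$ and $A_1,\dots,A_d$, there is an $i$ with $A_i\in K(wA_1\cdots A_{i-1})$.
\item[(C3)] The color of $(w,D)$ determines $H(w)$, $K(w)$ and the valuation of $D$.
\item[(C4)] If $(wA,D)$ and $(w',D')$ have the same color, then $D$ and $D[K(wA){:=}D']$ answer the same queries $(R_A(h),\theta)$ with $h\in H(w)$.
\end{description}
\end{definition}

\begin{lemma}[Folding Lemma]\label{lem-fold}
If $\varphi$ is satisfiable and has a cutting scheme of depth $d$ with $k$ colors, then it has a model with at most $k\cdot2^{O(dN)}$ states.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor-small} and unravelling, $\varphi$ holds at the root of a tree of out-degree $2^{O(N)}$. Let $w_t$ be the word leading to $t$. Each level is finite. So we can choose levels $0=l_0<l_1<\cdots$ such that for $t$ on level $l_i$, each query $(X,\Diamond^*_\CC\theta)\in D^t_A$ has a witnessing path from a copy of an $A$-child of $t$ which ends before level $l_{i+1}$. Make $b$ true exactly on these levels. Then
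\begin{equation}\label{eq-break}
\text{if }t\models b\text{ and }(X,\Diamond^*_\CC\theta)\in D^t_A,\text{ then }(X,\Diamond^\dagger_\CC\theta)\in D^t_A .
\end{equation}
The \emph{delay} of $t$ is the distance from its level to the next $l_i$; it is $0$ if $t\models b$.

Give each $t$ other than the root the color of $(w_t,D^t)$. Choose one state of least delay in each color that occurs, and let $t^*$ be the one chosen for the color of $t$. For $A\in K(w_t)$, replace the $A$-arrows out of $t$ by arrows to the $A$-children of $t^*$. Let $\bT$ be the part reachable from the root. By (C2), each state of $\bT$ lies in the tree at most $d$ steps below the root or below a chosen state. This gives the bound on the size. Along an arrow of $\bT$ which leaves a state where $b$ is false, the delay decreases. So $b$ holds infinitely often on every infinite path.

Put $E^t=D^t[K(w_t){:=}D^{t^*}]$, and $E^t=D^t$ at the root. Let $h\in H(w_t)$. By (C1) and (C3), $R_A(h)\subseteq H(w_u)$ whenever $t\to_Au$ in $\bT$. By (C3) and (C4),
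\begin{equation}\label{eq-local}
(R_A(h),\theta)\in E^t_A\iff E^u\text{ answers }(R_A(h),\theta)\text{ for some $u$ with $t\to_Au$ in }\bT .
\end{equation}

We claim that $E^t(h,\theta)$ is the truth value of $\theta$ at $(t,h)$ over $\bT$, provided that this copy exists, $h\in H(w_t)$, and $\theta$ has no $\dagger$. Use induction on the weight. By the induction hypothesis, the first $n$ values in (\ref{eq-answer}) express the existence of the copy in question. With (\ref{eq-local}), this settles all cases except $\theta=\Diamond^*_\CC\theta'$. In that case a witnessing path makes the value true, by induction on its length.

Suppose that the value is true and there is no witnessing path. Then $\theta'$ has value false at all copies reachable by $\CC$-paths. So by (\ref{eq-local}) we can keep moving along $\CC$-arrows to copies where $\theta$ has value true, until $b$ holds. By (\ref{eq-break}), we can next move to a copy where $\Diamond^\dagger_\CC\theta'$ has value true. From there the clause for $\Diamond^\dagger$ gives an infinite path on which $b$ is false. This contradiction proves the claim. In particular, the root satisfies $\varphi$ in $\bT$.
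\end{proof}

\section{The complexity of $\Lone$}\label{sec-main}

\subsection{The graph of a signature}

\begin{definition}
Take the least equivalence relation on $\Ag$ which relates $A$ and $B$ whenever $\Sigma_A\cap\Sigma_B\neq\emptyset$, and write $[A]$ for the class of $A$. The directed graph $G(\Sigma)$ has these classes as vertices. It has an edge $[A]\to[B]$ whenever $\Sigma$ contains a path $\sigma\to_A\tau\to_B\rho$. A loop counts as a cycle.
\end{definition}

\begin{proposition}\label{prop-acyclic}
If $G(\Sigma)$ is acyclic, every satisfiable sentence of length $N$ has a model of size $2^{O(N)}$.
\end{proposition}

\begin{proof}
Let $H(w)$ contain all histories, and let $K(wA)=\{B:[A]\not\to[B]\}$. The color of $(w,D)$ records $K(w)$, the valuation, the queries $(\{\epsilon\},\theta)$ in each $D_B$, and the values $D(\alpha,\theta)$ for $(\epsilon,\pair{\alpha}\theta)\in\Cl$ with $\alpha$ basic. There are $2^{O(N)}$ colors, and (C1)--(C3) hold with $d=|\Ag|$.

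For (C4), let $E=D[K(wA){:=}D']$. Suppose that a history $g$ begins with an action of type $\tau$. Then $D(g,\theta)$ depends only on the valuation and on the sets $D_B$ with $\tau\in\Sigma_B$. These agents $B$ lie in one class, and $K(wA)$ is a union of classes. So $E(g,\theta)$ equals $D(g,\theta)$ or $D'(g,\theta)$. In particular, $E$ and $D$ agree on the recorded values. An induction on $\theta$ now gives $E(\epsilon,\theta)=D(\epsilon,\theta)$.

If $g$ is a nonempty prefix of a member of $R_A(h)$, then $\tau$ has an incoming $A$-arrow. So no $B$ with $\tau\in\Sigma_B$ lies in $K(wA)$, and $E(g,\theta)=D(g,\theta)$. Thus $E$ and $D$ agree on all values in (\ref{eq-answer}), and Lemma~\ref{lem-fold} applies.
\end{proof}

\subsection{Tables}\label{sec-tables}

Our lower bounds use trees of configurations with addressed cells, as is usual for logics of programs~\cite{vs}.

An \emph{instance} consists of a number $n\geq1$ in unary, a finite set $\Lambda$, relations $\leadsto_1$ and $\leadsto_2$ on $\Lambda$, and propositional formulas $\gamma(x,a,y,a')$ and $\iota(x,a)$. Here $x,y$ range over $\{0,1\}^n$ and $a,a'$ over $\Lambda$. A \emph{table} is a map $f:\{0,1\}^n\to\Lambda$. It is \emph{legal} if $\gamma(x,f(x),y,f(y))$ always holds, and \emph{initial} if $\iota(x,f(x))$ always holds. We may assume that $\gamma$ implies $x=y\to a=a'$. The relations $\leadsto_j$ extend to tables pointwise. A \emph{solution} is a family of legal tables $f_u$, for $u\in\{1,2\}^*$, such that $f_\epsilon$ is initial and $f_u\leadsto_jf_{uj}$.

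\begin{lemma}\label{lem-tables}
\begin{enumerate}
\item The existence of a legal table is \NEXP-hard, for instances with $\iota=\top$.
\item The existence of a solution is \EEXP-hard.
\item There are solvable instances of size $O(n)$, with $\Lambda$ fixed, all of whose solutions contain at least $2^{2^n-2}$ different tables.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, read $x$ as a position in a square, let $\gamma$ state the tiling conditions, and use (F3).

For part 2, take an alternating machine which works on $2^n$ tape cells, the first and last being endmarkers. We may assume that one or two transitions apply in each configuration, and that every computation reaches an accepting or rejecting configuration, which then repeats. Write the state on the scanned cell. Let $\Lambda$ consist of the tuples $(a_-,a,a_+,\delta_1,\delta_2)$ of three cell contents and two transitions, subject to one condition. If $a$ carries a state, then this state is not rejecting, both $\delta_j$ apply, and they include all applicable transitions if the state is universal.

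Let $\gamma$ say that for $y=x+1\bmod 2^n$, the two windows overlap correctly and have the same transitions. Let $\iota$ say that the middle entries spell the initial configuration. Let $\leadsto_j$ say that the new middle entry is the one which $\delta_j$ produces from the old window. Solutions are then accepting computation trees.

For part 3, use a deterministic machine which counts in binary through all tape contents and accepts. The condition $y=x+1$ has size $O(n)$: the lowest bits differ, and $x_{i+1}\neq y_{i+1}$ iff $x_i=1$ and $y_i=0$.
\end{proof}

\paragraph{Tables in models}
We use pairwise incompatible, satisfiable propositional sentences as \emph{labels}. States labelled $\ell_0$, $\ell_1$ or $\ell_2$ are \emph{nodes}, and $\ell=\ell_0\vee\ell_1\vee\ell_2$. States labelled $c_{e,a}$, for $e\in\{0,1\}$ and $a\in\Lambda$, are \emph{cells}. The \emph{address} of a cell is given by further atoms: by $p_1,\dots,p_n$ if $e=0$, and by $p_{n+1},\dots,p_{2n}$ if $e=1$. The pair $(s,A)$ \emph{carries} $f$ if for all $e,x,a$, the state $s$ has an $A$-successor with label $c_{e,a}$ and address $x$ iff $f(x)=a$.

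Let $c^i$ be $\bigvee_ac_{0,a}$ for $i\leq n$, and $\bigvee_ac_{1,a}$ for $n<i\leq2n$. Put
\[
\nm{keep}_{i,0}=c^i\to\neg p_i,\qquad\nm{keep}_{i,1}=c^i\to p_i .
\]
For $z=xy\in\{0,1\}^{2n}$, let $\bS^z$ be the restriction of $\bS$ to $\bigwedge_i\nm{keep}_{i,z_i}$. The cells which remain have address $x$ if $e=0$, and address $y$ if $e=1$.

Let $\nm{Tab}_A$ say that for $e=0,1$ there is exactly one $a_e$ with $\Diamond_Ac_{e,a_e}$, that $\gamma(x,a_0,y,a_1)$ holds, and that $\ell_0\to\iota(x,a_0)$ holds. In this sentence, bit $i$ of $xy$ is expressed by $\Diamond_A(c^i\wedge p_i)$. A node $s$ satisfies $\nm{Tab}_A$ in every $\bS^z$ iff $(s,A)$ carries a legal table, which is initial if $s\models\ell_0$. To compare tables at the address $x$, we use
\begin{align*}
\nm{Eq}_{A,B}&=\textstyle\bigwedge_a(\Diamond_Ac_{0,a}\leftrightarrow\Diamond_Bc_{0,a}),\\
\nm{Step}_{A,B}(\xi)&=\textstyle\bigwedge_{j=1,2}\ \bigwedge_{a\not\leadsto_ja'}\neg\bigl(\Diamond_Ac_{0,a}\wedge\Diamond_A(\ell_j\wedge\xi\wedge\Diamond_Bc_{0,a'})\bigr).
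\end{align*}

\subsection{The classification}

Let $s_\Sigma(N)$ be the least number such that every satisfiable sentence of $\Lone$ of length at most $N$ has a model with at most that many states.

\begin{theorem}\label{thm-main}
For every action signature $\Sigma$, satisfiability for $\Lone$ is
\begin{enumerate}
\item \EXP-complete, if $\Sigma$ has no arrows;
\item \NEXP-complete, if $\Sigma$ has an arrow and $G(\Sigma)$ is acyclic;
\item \EEXP-complete, if $G(\Sigma)$ has a cycle.
\end{enumerate}
In the first two cases $s_\Sigma(N)=2^{\Theta(N)}$, and in the third $s_\Sigma(N)=2^{2^{\Theta(N)}}$.
\end{theorem}

\begin{proof}
If $\Sigma$ has no arrows, there are at most two views. So all upper bounds follow from (F2), Lemma~\ref{lem-trans}, Corollary~\ref{cor-small} and Proposition~\ref{prop-acyclic}. Hardness in case 1 is (F1). An $n$-bit counter, with atoms for the carries, is described under $\Box^*$ by a sentence of length $O(n)$. So always $s_\Sigma(N)\geq2^{\Omega(N)}$.

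Write $\sigma!\kappa$ for the basic action of type $\sigma$ all of whose preconditions are $\kappa$. Let $\Pi_\sigma$ be the composition of the programs
\[
\sigma!\nm{keep}_{i,0}\ \sqcup\ \sigma!\nm{keep}_{i,1}\qquad(1\leq i\leq2n).
\]
The sequence of choices $z$ produces the model $\bS^z\times\Sigma^{2n}$. If $\Sigma$ has a path from $\sigma$ labelled $w$, then every path in $\bS^z$ labelled $w$ lifts to this product, starting at $(\sigma,\dots,\sigma)$. Hence at a node, $[\Pi_\sigma]\chi$ says that $\chi$ holds in every $\bS^z$, in each of these cases:
\begin{itemize}
\item $\chi=\nm{Tab}_A$ and $\sigma\in\Sigma_A$;
\item $\chi=\nm{Eq}_{A,B}$ and $\sigma\in\Sigma_A\cap\Sigma_B$;
\item $\chi=\nm{Step}_{A,B}(\top)$, and there is a path from $\sigma$ labelled $AB$.
\end{itemize}
If $\sigma\in\Sigma_A$ and $\iota=\top$, then $\ell_0\wedge[\Pi_\sigma]\nm{Tab}_A$ is satisfiable iff there is a legal table. This proves hardness in case 2.

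In case 3, let $P_k$, for $k\in\mathbb Z/r$, be the classes on a cycle. Choose $A_k\in P_k$, $B_k\in P_{k+1}$, and a type $\sigma_k$ from which there is a path labelled $A_kB_k$. Use new atoms to give each node a \emph{phase} in $\mathbb Z/r$. Our sentence says that the root has label $\ell_0$ and phase $0$, and that every reachable node of phase $k$
\begin{itemize}
\item satisfies $[\Pi_\sigma]\nm{Tab}_A$, for all $A\in P_k$ and $\sigma\in\Sigma_A$;
\item satisfies $[\Pi_\sigma]\nm{Eq}_{A,B}$, for all $A,B\in P_k$ and $\sigma\in\Sigma_A\cap\Sigma_B$;
\item satisfies $[\Pi_{\sigma_k}]\nm{Step}_{A_k,B_k}(\top)$;
\item has an $A_k$-successor of phase $k+1$ with label $\ell_j$, for $j=1,2$.
\end{itemize}
Consider a model. Every $A\in P_k$ has $\Sigma_A\neq\emptyset$. So at a node $s$ of phase $k$, the first two conditions make all pairs $(s,A)$ with $A\in P_k$ carry one and the same legal table. The last two conditions then yield a solution.

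Conversely, given a solution, take a node $s_u$ of phase $k=|u|\bmod r$ for each $u$. Give it $A_k$-arrows to $s_{u1}$ and $s_{u2}$, labelled $\ell_1$ and $\ell_2$. Attach cells so that $(s_u,A)$ carries $f_u$ for all $A\in P_k$. This is a model, and hardness follows.

For the instances of Lemma~\ref{lem-tables}(3), the sentence has length $O(n)$. A state carries at most $|\Ag|$ tables, so every model has at least $2^{2^n-2}/|\Ag|$ states.
\end{proof}

By the completeness theorem of~\cite{bms}, the same classification holds for provability, with co-\NEXP\ in case 2. Every signature which contains a cycle falls under case 3. The converse fails. The signature $\sigma\to_A\tau\to_B\rho$, with $A\neq B$, falls under case 2, but adding the arrow $\sigma\to_B\rho$ moves it to case 3.

\section{The languages without choice}\label{sec-nochoice}

\paragraph{The ideas}
Without $\sqcup$, a sentence can still choose bits. It performs many actions, and then lets their types move through $\Sigma$ while it follows a path in the model. Whether this works depends on the word labelling the path. We define below the words at which a table can be read, and the pairs of words at which two tables can be compared. The complexity is doubly exponential exactly when comparisons can be continued forever.

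\subsection{Tame and deep signatures}

A \emph{$w$-list} is a sequence $(\sigma_1,\tau_1)\cdots(\sigma_k,\tau_k)$ of pairs of types with the following property. There are suffixes $u_1,\dots,u_k$ of $w$, of nonincreasing length, such that $\Sigma$ has a path labelled $u_i$ from $\sigma_i$ to $\tau_i$. One should think of action $i$ as performed when the part $u_i$ of the path remains.

Subsequences of $w$-lists are $w$-lists. The $wA$-lists arise from the $w$-lists by moving each $\tau_i$ along an $A$-arrow and appending pairs $(\sigma,\sigma)$. Fix $m\geq1$, and let $q(w)$ be the set of $w$-lists of length at most $4m$. Then $q$ takes finitely many values, and $q(w)$ and $A$ determine $q(wA)$.

Types $\tau,\tau'$ are \emph{$A$-split} if $R_A(\tau)$ and $R_A(\tau')$ are nonempty and different. They are \emph{$AB$-split} if this is true of $R_A(\tau)\cap\Sigma_B$ and $R_A(\tau')\cap\Sigma_B$. Let $Z(\sigma,\tau,\tau')$ be the list $\bigl((\sigma,\tau)(\sigma,\tau')\bigr)^m$.

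\begin{definition}
The word $wA$ is \emph{active} if some $Z(\sigma,\tau,\tau')$ with $A$-split $\tau,\tau'$ is a $w$-list. Next, suppose that $Z(\sigma,\tau,\tau')Z(\sigma',\eta,\eta')$ is a $w$-list.
\begin{enumerate}
\item It gives a \emph{horizontal link} between $wA$ and $wB$ if $A\neq B$, the types $\tau,\tau'$ are $B$-split, $\eta,\eta'$ are $A$-split, and all four lie in $\Sigma_A\cap\Sigma_B$.
\item It gives a \emph{vertical link} from $wA$ to $wAB$ if there are $B$-split types $\bar\tau\in R_A(\tau)$ and $\bar\tau'\in R_A(\tau')$, and $\eta,\eta'$ are $AB$-split. Here $\tau=\tau'$ is allowed.
\end{enumerate}
We write $wA\Rightarrow wAC$ if one gets from $wA$ to $wAC$ by a vertical link followed by zero or more horizontal links. The signature is \emph{tame} if for some $m$ no word is active. It is \emph{deep} if for every $m$ there is an infinite chain $w_0\Rightarrow w_1\Rightarrow\cdots$.
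\end{definition}

Both ends of a link are active, so no deep signature is tame. Whether $wA\Rightarrow wAC$ depends only on $q(w)$, $A$ and $C$. Hence a chain which repeats a pair $(q(w),A)$ yields an infinite chain. So if $\Sigma$ is not deep, then for some $m$ the chains have bounded length.

\subsection{Upper bounds}

Let $\varphi\in\Lminus$, and fix $m$. The \emph{list} of a history gives the initial type and the type of each of its actions. Let $H(w)$ be the set of histories such that every subsequence of the list, of length at most $4m$, is a $w$-list. These sets satisfy (C1), and $q(w)$ determines $H(w)$.

Consider a nonempty product $X_1\times\dots\times X_n$, where each $X_i$ is a set of variants of one occurrence. A \emph{change} is a pair $i<j$ of positions, consecutive among those of one initial type, such that $X_i$ and $X_j$ have different sets of types. The empty set has no changes. Put $M=2m|\Sigma|^5$, and call a product \emph{large} if it has more than $M$ changes.

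As $\varphi$ has no choice, an occurrence determines the occurrences which precede it in any history of $\Cl$. So over the segments of these histories, only polynomially many products have a bounded number of changes.

\begin{lemma}\label{lem-large}
Let $h\in H(w)$.
\begin{enumerate}
\item If $R_A(h)$ is large, then $wA$ is active.
\item If $A\neq B$ and both $R_A(h)$ and $R_B(h)$ are large, there is a horizontal link between $wA$ and $wB$.
\item Let $g\in R_A(h)=X_1\times\dots\times X_n$, and let $X_l^B$ consist of the members of $X_l$ with type in $\Sigma_B$. If $R_B(g_i)$ and $X^B_{i+1}\times\dots\times X^B_j$ are both large, there is a vertical link from $wA$ to $wAB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Classify the changes of each product by their initial type, by the types of $h$ at their two ends, and, for $R_B(g_i)$, by the types of $g$ at their two ends. A large product has $2m$ changes in one class. No two of them share a position, since the two ends of a change differ in a recorded type. So the list of $h$ has a subsequence $ZZ$ within the positions of the product, where $Z=Z(\sigma,\tau,\tau')$ has the splitting property required in the definition. This proves parts 1 and 3. In part 2 we get subsequences $ZZ$ and $Z'Z'$. Take the first half which ends no later than the other, followed by the second half of the other subsequence.
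\end{proof}

\begin{proposition}\label{prop-tame}
If $\Sigma$ is tame, then satisfiability for $\Lminus$ is in \EXP.
\end{proposition}

\begin{proof}
Choose $m$ with no active word. By (C1), every history $h$ in $\Cl$ lies in some $H(w)$, so no $R_A(h)$ is large. Thus there are polynomially many views. Apply Lemma~\ref{lem-trans} and (F2).
\end{proof}

\begin{proposition}\label{prop-notdeep}
If $\Sigma$ is not deep, every satisfiable sentence of $\Lminus$ of length $N$ has a model of size $2^{N^{O(1)}}$.
\end{proposition}

\begin{proof}
Choose $m$ for which the chains have bounded length, and let $K(w)=\{B:w\not\Rightarrow wB\}$. Then (C2) holds with a constant $d$. Given $K=K(w)$, call a view $v$ \emph{heavy} if $v_B$ is large for some $B\in K$.

A \emph{segment} is a triple $(v,Y,e)$. Here $v$ is the view of a history in $\Cl$, $Y$ is a product over occurrences which follow it in such a history, and $e$ is a view or a sentence from $\Cl$. A description $D$ \emph{passes} the segment if there is some $\beta_1\cdots\beta_r\in Y$ such that, with $v^l=v\beta_1\cdots\beta_l$:
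\begin{itemize}
\item for $l<r$, the view $v^l$ is heavy and $D(v^l,\pre\beta_{l+1})$ is true;
\item if $e$ is a view, then $v^r=e$; if $e$ is a sentence, then $v^r$ is heavy and $D(v^r,e)$ is true.
\end{itemize}
Call a query or a segment \emph{simple} if each product in it has at most $2|\Ag|(M+|\Sigma|)$ changes. The color of $(w,D)$ records $q(w)$, $K(w)$, the valuation, the simple queries in each $D_B$, and the simple segments which $D$ passes. There are $2^{N^{O(1)}}$ colors, and (C3) holds. By Lemma~\ref{lem-fold}, it remains to check (C4).

Let $(wA,D)$ and $(w',D')$ have the same color. Put $K=K(wA)$ and $E=D[K{:=}D']$. Let $g\in H(wA)$. There is no horizontal link between $wAB$ and $wAC$ for $B\in K$ and $C\notin K$. So by Lemma~\ref{lem-large}(2),
\begin{equation}\label{eq-heavy}
\text{if $v(g)$ is heavy, then no $R_C(g)$ with $C\notin K$ is large.}
\end{equation}
The computation of a value at $g$ consults only queries on products $R_B(gg')$, where the actions in $g'$ have their initial types. Such a product has at most $|\Sigma|$ more changes than $R_B(g)$. As $D$ and $D'$ have the same simple queries,
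\begin{equation}\label{eq-hybrid}
E(g,\theta)=D'(g,\theta)\text{ if $v(g)$ is heavy,}\qquad E(g,\theta)=D(g,\theta)\text{ otherwise.}
\end{equation}

Now take a query $(R_A(h),\theta)$ with $h\in H(w)$, and let $g=\alpha_1\cdots\alpha_n\in R_A(h)=X_1\times\dots\times X_n$. To each maximal interval $[i,j]$ of indices $l$ with $v(g_l)$ heavy, we attach a simple segment $(v(g_i),Y,e)$. If $j<n$, then $e=v(g_{j+1})$; otherwise $e=\theta$. Note that $i\geq1$. One further action adds at most one change, so by (\ref{eq-heavy}) and maximality, the products in $v(g_i)$ and $v(g_{j+1})$ have at most $M+1$ changes.

The product $Y$ covers the positions from $i+1$ to $\min(j+1,n)$. For each $B$, the indices $l$ with $R_B(g_l)$ large form an interval. So $[i,j]$ splits into at most $|\Ag|$ intervals $[i',j']$, on each of which $R_B(g_l)$ is large for one fixed $B\in K$. For $i'<l\leq j'$, put $Y_l=X^B_l$. At the remaining positions, put $Y_l=\{\alpha_l\}$. Then $\alpha_l\in Y_l\subseteq X_l$ throughout. There is no vertical link from $wA$ to $wAB$, so by Lemma~\ref{lem-large}(3), $Y_{i'+1}\times\dots\times Y_{j'}$ is not large. Thus $Y$ is a concatenation of at most $2|\Ag|$ products which are not large, and the segment is simple.

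Suppose that $g$ is a witness for $D$. Then $D$ passes all these segments, and hence so does $D'$. In the positions covered by each $Y$, replace the actions of $g$ by those with which $D'$ passes. The new history lies in $R_A(h)$ and has the same heavy indices. At every other index it has the same view and the same next action as $g$. By (\ref{eq-hybrid}), it is a witness for $E$. Conversely, if $g$ is a witness for $E$, then $D'$ passes the segments by (\ref{eq-hybrid}). So $D$ passes them, and the same replacement gives a witness for $D$.
\end{proof}

\subsection{Lower bounds}

The reduction will let the model guess a suitable word. The next lemma allows the guess to be checked. It rests on Simon's congruence~\cite{simon}.

\begin{lemma}\label{lem-summary}
Each word $w$ has a \emph{summary} $\bar w$, of length polynomial in $m$, such that $\overline{wA}$ can be computed from $\bar w$ and $A$, and membership in $q(w)$ can be tested from $\bar w$, both in polynomial time.
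\end{lemma}

\begin{proof}
List the relations $\to_u$ on $\Sigma$, for the suffixes $u$ of $w$ from longest to shortest. This is a string over a fixed alphabet. Call two strings equivalent if they have the same subsequences of length at most $k=4m$. Membership in $q(w)$ can be tested by greedy matching against any equivalent string. The string for $wA$ is obtained by composing each letter with $\to_A$ and appending the identity. This operation respects equivalence, and so does concatenation.

It therefore suffices to shorten a string in which $r$ letters occur to an equivalent one of length at most $(2k)^r$. Cut it, from the left, into shortest factors containing all $r$ letters and a remainder which misses a letter. If there are at least $k$ factors, replace the string by $k$ copies of a list of the $r$ letters. Otherwise, recursively shorten the remainder, and each factor without its last letter.
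\end{proof}

\begin{proposition}\label{prop-hard}
Satisfiability for $\Lminus$ is \NEXP-hard if $\Sigma$ is not tame, and \EEXP-hard if $\Sigma$ is deep.
\end{proposition}

\begin{proof}
Suppose first that $\Sigma$ is deep. Take an instance as in Section~\ref{sec-tables}, and let $m=4n$.

\medskip\noindent\emph{The skeleton.}
We add a label for \emph{idle} nodes, which do not satisfy $\ell$, and labels $\mu_{i,e}$ for \emph{markers}, where $i\leq2n$ and $e\in\{0,1\}$. All states other than nodes are \emph{leaves}. Further atoms give each leaf a \emph{sort} in $\Ag\times\{0,1\}$. They also give each node a parity, let it store a summary, and let it name an agent. A sentence $\nm{Skel}$ without programs says the following about the reachable states.
\begin{enumerate}
\item The root is a node storing $\bar\epsilon$, and leaves have no successors. If $s\to_At$ are nodes and $s$ stores $\bar w$, then $t$ stores $\overline{wA}$ and has the other parity.
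\item For each $A$, a node of parity $k$ has $A$-successors with all the labels $\mu_{i,e}$. All leaves among its $A$-successors have sort $(A,k)$.
\item Some state has label $\ell_0$. If a node satisfies $\ell$, stores $\bar w$ and names $A$, then $wA$ is active.
\item For $j=1,2$, such a node has an $A$-successor with label $\ell_j$ which names some $C$ with $wA\Rightarrow wAC$.
\end{enumerate}
By Lemma~\ref{lem-summary}, this takes polynomial length, since atoms can hold the gate values of the circuits involved.

\medskip\noindent\emph{Selectors.}
Let $\nm{Show}_A=\bigwedge_i(\Diamond_A\mu_{i,0}\leftrightarrow\neg\Diamond_A\mu_{i,1})$. A state \emph{shows $z$ to $A$} if it satisfies $\nm{Show}_A$ and all $\Diamond_A\mu_{i,z_i}$.

A \emph{selector} $\nm{Sel}(A,k)$, with parameters $\sigma,\rho\in\Sigma$, is a sequence of $4n$ basic actions of type $\sigma$, indexed by the pairs $(i,e)$ in a fixed order. Action $(i,e)$ has precondition $\top$ at $\rho$. At all other types its precondition is
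\[
\text{leaf of sort }(A,k)\ \to\ \nm{keep}_{i,e}\wedge\neg\mu_{i,1-e}.
\]
The selector $\nm{Sel}^B(A,k)$ adds to this last precondition the conjunct
\[
(\text{node of parity }1-k)\wedge\nm{Show}_B\ \to\ \Diamond_B\mu_{i,e}.
\]
In a model of $\nm{Skel}$, consider a copy $(s,h)$ of a node of parity $k$, with $R_A(h)\neq\emptyset$. Suppose that $h$ consists of variants of one selector for the sort $(A,k)$, and possibly of actions from selectors for other sorts. Let $I$ be the set of pairs $(i,e)$ whose variant in the first-mentioned selector has a type with no $A$-arrow to $\rho$. A leaf $t$ with $s\to_At$ has a copy among the $A$-successors of $(s,h)$ iff it satisfies $\nm{keep}_{i,e}\wedge\neg\mu_{i,1-e}$ for all $(i,e)\in I$. Therefore:
\begin{quote}
$(*)$\quad $(s,h)$ shows $z$ to $A$ iff $I=\{(i,z_i):i\leq2n\}$. In that case it sees through $A$ the same cells as $s$ does in $\bS^z$.
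\end{quote}
If $\rho$ lies in exactly one of $R_A(\tau)$ and $R_A(\tau')$, we can obtain any $I$ by giving each action the type $\tau$ or $\tau'$. The resulting list is a subsequence of $Z(\sigma,\tau,\tau')$.

\medskip\noindent\emph{The sentence.}
Put $\nm{All}(\alpha_1\cdots\alpha_r,\chi)=\Box^*[\alpha_1]\Box^*\cdots[\alpha_r]\Box^*\chi$. Suppose that a path labelled $w$ leads from the root to $s$, and that $h$ consists of variants of $\alpha_1,\dots,\alpha_r$ whose list is a $w$-list. Then this sentence forces $\chi$ at $(s,h)$, provided that the copies along the way exist. Nodes satisfy all preconditions of $\nm{Sel}(A,k)$, so the proviso matters only for $\nm{Sel}^B$.

Let $\omega$ be $\ell\wedge(\text{parity }k)\wedge\nm{Show}_A$, and let
\[
\nm{Same}=\textstyle\bigwedge_{i,e}\bigl(\Diamond_A\mu_{i,e}\to\Box_A(\nm{Show}_B\to\Diamond_B\mu_{i,e})\bigr).
\]
Our sentence is the conjunction of $\nm{Skel}$ with the following, for all $A,B,k$ and all parameters of the selectors:
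\begin{align}
&\nm{All}\bigl(\nm{Sel}(A,k),\ \omega\to\nm{Tab}_A\bigr),\tag{T}\\
&\nm{All}\bigl(\nm{Sel}(B,k)\,\nm{Sel}(A,k),\ \omega\wedge\textstyle\bigwedge_{i,e}(\Diamond_A\mu_{i,e}\leftrightarrow\Diamond_B\mu_{i,e})\to\nm{Eq}_{A,B}\bigr)\quad(A\neq B),\tag{H}\\
&\nm{All}\bigl(\nm{Sel}(B,1-k)\,\nm{Sel}',\ \omega\wedge\nm{Same}\to\nm{Step}_{A,B}(\nm{Show}_B)\bigr).\tag{V}
\end{align}
In (V), $\nm{Sel}'$ ranges over both $\nm{Sel}(A,k)$ and $\nm{Sel}^B(A,k)$. The number of conjuncts is constant.

\medskip\noindent\emph{From a solution to a model.}
Take a chain $wA_0\Rightarrow wA_0A_1\Rightarrow\cdots$. Begin with a path of idle nodes, labelled $w$, leading to a node $s_\epsilon$ with label $\ell_0$. Let $s_u$ name $A_{|u|}$, and give it $A_{|u|}$-arrows to nodes $s_{u1},s_{u2}$ with labels $\ell_1,\ell_2$. Attach the markers, and attach cells so that $(s_u,A)$ carries $f_u$ for every $A$. Then $\nm{Skel}$ holds. By $(*)$, wherever the antecedent in (T), (H) or (V) holds, all the tables inspected are read at one and the same $z$. So the consequent holds too.

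\medskip\noindent\emph{From a model to a solution.}
Let a path labelled $w$ lead from the root to a node $s\models\ell$ of parity $k$. If $wA$ is active, then for each $z$ we reach a copy of $s$ which shows $z$ to $A$. So by (T) and $(*)$, the pair $(s,A)$ carries a legal table, which is initial if $s\models\ell_0$. If there is a horizontal link between $wA$ and $wB$, we likewise reach a copy which shows $z$ to both agents. So by (H), the pairs $(s,A)$ and $(s,B)$ carry the same table.

Now suppose that $Z(\sigma,\tau,\tau')Z(\sigma',\eta,\eta')$ gives a vertical link from $wA$ to $wAB$, and fix $z$. We claim that (V) reaches a copy $(s,h)$ such that
\begin{enumerate}
\item[(i)] $(s,h)$ shows $z$ to $A$;
\item[(ii)] each $A$-successor of $(s,h)$ which satisfies $\nm{Show}_B$ shows $z$ to $B$;
\item[(iii)] each node $t$ with $s\to_At$ has a copy which is such a successor.
\end{enumerate}
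Choose $\rho'\in\Sigma_B$ in exactly one of $R_A(\eta)$ and $R_A(\eta')$, say the first. The second selector has parameters $\sigma',\rho'$. Give its actions $(i,z_i)$ the type $\eta'$, and the others the type $\eta$. The first selector will have types among $\tau,\tau'$, so (i) holds. There are two cases.

\emph{Case I: neither $\tau$ nor $\tau'$ has two $B$-split $A$-successors.} Then all members of $R_A(\tau)\cap\Sigma_B$ have the same set of $B$-successors. The same is true for $\tau'$, with a different set. Take $\rho$ in exactly one of these two sets, and use the parameters $\sigma,\rho$ in the first selector. Its set $I$ is then the same for all $g\in R_A(h)$ with $R_B(g)\neq\emptyset$, and we choose among $\tau,\tau'$ to make it $\{(i,z_i):i\leq 2n\}$. Let the second selector be $\nm{Sel}(A,k)$. Then (ii) holds by $(*)$, and (iii) holds because each type in $h$ has an $A$-successor in $\Sigma_B$.

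\emph{Case II: one of them, say $\tau$, has $B$-split $A$-successors $\bar\tau,\bar\tau'$.} Take $\rho$ in exactly one of $R_B(\bar\tau)$ and $R_B(\bar\tau')$. Perform all actions of the first selector at one point, given by an entry $(\sigma,\tau)$ of the $w$-list, and move them along the same path in $\Sigma$ to $\tau$. Let the second selector be $\nm{Sel}^B(A,k)$. On the way to $s$, the actions of the first selector always have a common type. So the copies of nodes of parity $1-k$ on the way see either all markers through $B$ or none. They falsify $\nm{Show}_B$, and hence survive the second selector. Thus $(s,h)$ is reached.

Let $(t,g)$ be an $A$-successor of $(s,h)$ satisfying $\nm{Show}_B$. It sees the same markers through $B$ at every stage of the second selector. Action $(i,z_i)$ of that selector does not have type $\rho'$ in $g$, so its precondition gives $\Diamond_B\mu_{i,z_i}$. This proves (ii). For (iii), move the first selector to types among $\bar\tau,\bar\tau'$ so that $t$ shows $z$ to $B$. In the second selector, move $\eta$ to $\rho'$, and move $\eta'$ to any member of $R_A(\eta')\cap\Sigma_B$. All preconditions hold. The claim is proved.

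By (i) and (ii), the antecedent of (V) holds at $(s,h)$. Let $s\to_At\models\ell_j$, and let $f$ and $f'$ be the tables carried by $(s,A)$ and $(t,B)$; they exist since $wA$ and $wAB$ are active. As $z$ was arbitrary, (iii) and $(*)$ give $f\leadsto_jf'$. Starting at a node labelled $\ell_0$ and following clause 4 of $\nm{Skel}$, we obtain a solution.

\medskip
Finally, suppose only that $\Sigma$ is not tame. Take $\iota=\top$, and omit clause 4, (H) and (V). Some word is active, and the same arguments show that the sentence is satisfiable iff there is a legal table.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm-nochoice}
For every action signature $\Sigma$, satisfiability for $\Lminus$ is \EXP-complete if $\Sigma$ is tame, \EEXP-complete if $\Sigma$ is deep, and \NEXP-complete otherwise.
\end{theorem}

\begin{proof}
Combine (F1), Lemma~\ref{lem-trans} and the remarks after it, and Propositions~\ref{prop-tame}, \ref{prop-notdeep} and~\ref{prop-hard}.
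\end{proof}

\paragraph{Examples}
Private announcements are tame, with $m=2$, since no $w$-list contains $(\sigma_\BB,\sigma_\BB)$ before $(\sigma_\BB,o)$. Semi-private announcements to $A$ are deep as soon as there is another agent $B$. Indeed, for $w=BA^k$ every list is a $w$-list, and so $wA\Rightarrow wAA$. With one agent, the five-type signature with arrows $\sigma\to\tau_i\to\rho_i$, for $i=1,2$, is neither tame nor deep. The word $AA$ is active for every $m$, but no two types are $AA$-split.

\section{S5 models}\label{sec-s5}

In this section there are at least two agents, and $\Sigma$ is S5. An agent $A$ is \emph{informed} if some connected component of $\Sigma$ contains more than one $\to_A$-class.

\begin{theorem}\label{thm-s5}
On S5 models, satisfiability for $\Lone$ is \EEXP-complete. For $\Lminus$ it is \EXP-complete if no agent is informed, \NEXP-complete if exactly one agent is informed, and \EEXP-complete if at least two are.
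\end{theorem}

\begin{proof}
The \EEXP\ upper bound follows from Lemma~\ref{lem-trans}, and \EXP-hardness is (F1). Let $\varphi\in\Lminus$. If $A$ is not informed, then $R_A(h)$ depends only on the occurrences in $h$, so it takes at most $N+1$ values on $\Cl$. When no agent is informed, Lemma~\ref{lem-trans} therefore gives \EXP.

Suppose that only $B$ is informed, and let $\varphi$ hold at $s_0$ in an S5 model. For $A\neq B$, put $s\approx_At$ if the same queries $(R_A(h),\theta)$ are answered in the $A$-classes of $s$ and of $t$. This equivalence relation includes $\to_A$ and has $2^{O(N^2)}$ classes. Select $s_0$. In each $\approx_A$-class, select a witness of least rank for each $(g,\theta)\in\Cl$ which has one there. Then do the same in each $\to_B$-class which contains a state selected so far. Equip the selected states with $\to_B$ and the relations $\approx_A$. This is an S5 model of size $2^{O(N^2)}$, and Lemma~\ref{lem-select} applies to it. So satisfiability is in \NEXP.

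For \EEXP-hardness, take distinct agents $A_0,A_1$, both informed if choice is not available. Give each node a parity and each cell a sort in $\{0,1\}$. We require under $\Box^*$ that cells $A_k$-related to a node have sort $k$. Let $\kappa^k_{i,e}$ be the sentence $(\text{sort }k)\to\nm{keep}_{i,e}$. Let $\Pi$ be the composition, over $k\in\{0,1\}$ and $i\leq2n$, of the following programs.
\begin{itemize}
\item With choice, use $\sigma!\kappa^k_{i,0}\sqcup\sigma!\kappa^k_{i,1}$, for any type $\sigma$.
\item Without choice, take $\sigma_k$ in a component with several $A_k$-classes. Use the action of type $\sigma_k$ with precondition $\kappa^k_{i,0}$ on the $A_k$-class of $\sigma_k$, and $\kappa^k_{i,1}$ elsewhere.
\end{itemize}
After $\Pi$, each copy of a node sees through $A_0$ its cells in some $\bS^z$, and through $A_1$ its cells in some $\bS^{z'}$. If the node is joined to the root by a path of nodes, then $[\Pi]\Box^*$ reaches such a copy for every pair $(z,z')$. In the second case this is because reflexivity lets us change one type at a time while staying at the same node.

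Our sentence requires in addition that the root has label $\ell_0$ and satisfies $[\Pi]\Box^*\chi$. Here $\chi$ says of a node of parity $k$:
\begin{itemize}
\item it satisfies $\nm{Tab}_{A_k}$, and has $A_k$-successors of parity $1-k$ labelled $\ell_1$ and $\ell_2$;
\item if it has label $\ell_j$ with $j\geq1$, and $\Diamond_{A_0}(c^i\wedge p_i)\leftrightarrow\Diamond_{A_1}(c^i\wedge p_i)$ for all $i\leq n$, then $\Diamond_{A_{1-k}}c_{0,a}\wedge\Diamond_{A_k}c_{0,a'}$ holds only when $a\leadsto_ja'$.
\end{itemize}
If $s\to_{A_k}t$ in an S5 model, then $(s,A_k)$ and $(t,A_k)$ carry the same table. So every S5 model yields a solution. Conversely, given a solution, let $s_u$ have parity $k=|u|\bmod2$. Form an $A_k$-class from $s_u$, $s_{u1}$, $s_{u2}$ and cells of sort $k$ for $f_u$, and let all other classes be singletons. This is a model.

If only $A_0$ is informed, keep only the programs with $k=0$, and let $\chi$ be $\ell\to\nm{Tab}_{A_0}$. Lemma~\ref{lem-tables}(1) then gives \NEXP-hardness.
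\end{proof}

\section{A result on expressive power}\label{sec-expr}

We return to arbitrary models, and take PDL with the agents as atomic programs. Every $\Lone$ translates into PDL, by~\cite{bms} or Lemma~\ref{lem-trans}. For the converse, an action can simulate an automaton. The difficulty is that actions do not change atoms, so the accepting states have to be recognized by the shape of the updated model.

\begin{theorem}\label{thm-pdl}
Every sentence of PDL is equivalent to a sentence of $\Lminus$ for some signature $\Sigma$. Hence the languages $\Lone$ together have exactly the expressive power of PDL.
\end{theorem}

\begin{proof}
By induction on PDL sentences. Finitely many signatures can be replaced by their disjoint union. So it suffices to treat $\pair{\pi}\psi$, where $\psi$ and the tests in $\pi$ have already been translated.

Take a finite automaton for $\pi$. Let $Q$ be the set of pairs $\sigma=(q,\nu)$, where $q$ is a state of the automaton and $\nu$ assigns truth values to $\psi$ and the tests. Let $\psi_\sigma$ be the conjunction which describes $\nu$. Put $(q,\nu)\to_A(q',\nu')$ if the automaton can go from $q$ to $q'$ by reading tests true under $\nu$ and then $A$. Call $(q,\nu)$ \emph{initial} if $q$ is initial. Call it \emph{final} if $\nu$ makes $\psi$ true and an accepting state can be reached from $q$ by tests true under $\nu$. Then $s\models\pair{\pi}\psi$ iff the update by $\vec\psi$ has a path from some $(s,\sigma)$ with $\sigma$ initial to a state of final type.

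Let $\nm{acc}_0(\sigma)$ be $\psi_\sigma$ if $\sigma$ is final, and $\neg\top$ otherwise. Let
\[
\nm{acc}_{k+1}(\sigma)=\psi_\sigma\wedge\bigvee_{A}\ \bigvee_{\sigma\to_A\tau}\Diamond_A\nm{acc}_k(\tau).
\]
Thus $\nm{acc}_k(\sigma)$ holds at $s$ iff a path of length exactly $k$ leads from $(s,\sigma)$ to a final type.

Write $\Diamond\theta$ for $\bigvee_A\Diamond_A\theta$, and $\Box$ for its dual. Extend $Q$ by a type $\hat\sigma$ for each $\sigma\in Q$, and by two types $\rho_1,\rho_0$. Add $\sigma\to_A\hat\tau$ whenever $\sigma\to_A\tau$ in $Q$. For all agents, add the arrows $\sigma\to\rho_0$ and $\hat\sigma\to\rho_1\to\rho_0$. Define preconditions $\vec\chi$ by
\[
\chi_\sigma=\psi_\sigma\wedge\Diamond\top,\qquad
\chi_{\hat\sigma}=\nm{acc}_2(\sigma),\qquad
\chi_{\rho_1}=\Diamond\top,\qquad
\chi_{\rho_0}=\top .
\]
In the update by $\vec\chi$, states of type $\rho_0$ have no successors. Each state of type $\rho_1$, or of a type in $Q$, has a successor of type $\rho_0$. A state of type $\hat\sigma$ has a successor, since $\nm{acc}_2(\sigma)$ implies $\Diamond\Diamond\top$, and all its successors have type $\rho_1$. Therefore $\Diamond\top\wedge\Box\Diamond\top$ holds exactly at the states with a type $\hat\sigma$. Such a state is reachable from $(s,\sigma)$ iff $s\models\nm{acc}_k(\sigma)$ for some $k\geq3$. So $\pair{\pi}\psi$ is equivalent to
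\[
\bigvee_{\sigma\text{ initial}}\Bigl(\nm{acc}_0(\sigma)\vee\nm{acc}_1(\sigma)\vee\nm{acc}_2(\sigma)\vee\pair{\sigma\vec\chi}\Diamond^*(\Diamond\top\wedge\Box\Diamond\top)\Bigr).\qedhere
\]
\end{proof}

The signature in this proof depends on the sentence, and it is not S5. We leave open whether a single signature can express all of PDL, and whether S5 signatures suffice on S5 models. We have also not studied how hard it is to recognize tame and deep signatures.

\end{document}
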